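# A short proof of the Cârstea–Kar reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cârstea and Kar showed that, in dimension $n\ge3$, the Dirichlet-to-Neumann map of $\nabla\cdot(\sigma\nabla u+a|\nabla u|^{p-2}\nabla u)=0$ allows one to reconstruct $\sigma$, $a$ and $p$. We give a short proof. One energy comparison separates the linear term from the nonlinear term for all $p\neq2$. Three exponential solutions, needed only to leading order, then give the Fourier transform of $a\sigma^{-p/2}$ directly. The proof uses only real boundary data and also works for $n=2$.

## 1. Introduction

### Setting and result

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary. Assume that, for some constants $\lambda,m>0$,
$$
\sigma\in C^\infty(\overline\Omega),\quad \sigma\ge\lambda,\qquad a\in L^\infty(\Omega),\quad a\ge m,\qquad p\in(1,\infty)\setminus\{2\}. \tag{1}
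$$
Put $A(X)=|X|^{p-2}X$, with $A(0)=0$. All integrals are over $\Omega$, and the dot product on $\mathbb C^n$ is bilinear. Boundary functions $f,g$ are always real and smooth.

Consider the problem
$$
\nabla\cdot\big(\sigma\nabla U+aA(\nabla U)\big)=0\ \text{ in }\Omega,\qquad U|_{\partial\Omega}=f, \tag{2}
$$
in the reflexive space $W=W^{1,\max(2,p)}(\Omega)$. On the functions in $W$ with trace $f$, the energy
$$
E(U)=\int \frac12\sigma|\nabla U|^2+\frac1p a|\nabla U|^p
$$
is continuous, strictly convex and, by Poincaré's inequality, coercive. It therefore has a unique minimizer $U_f$. Its Euler–Lagrange equation is the weak form of (2), and by convexity every weak solution is a minimizer. Thus $U_f$ is the unique weak solution. The Dirichlet-to-Neumann map is
$$
\langle\Lambda f,g\rangle=\int\big(\sigma\nabla U_f+aA(\nabla U_f)\big)\cdot\nabla w, \tag{3}
$$
where $w\in W$ is any function with trace $g$.

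**Theorem.** *Let $n\ge2$ and assume (1). Then $\sigma$, $p$ and $a$ can be reconstructed from the numbers $\langle\Lambda f,g\rangle$, with $f,g$ real and smooth.*

The reconstruction formulas are (8), (9) and (14) below.

Cârstea and Kar [5, Theorem 1] obtained this for $n\ge3$ using complex boundary data. Our $\Lambda$ is the restriction of their map to real smooth data, so the Theorem contains their result.

### The linear problem

Let $\mathcal H$ be the space of real $u\in C^\infty(\overline\Omega)$ with $\nabla\cdot(\sigma\nabla u)=0$. Each $f$ has a unique extension $u_f\in\mathcal H$. The linear Dirichlet-to-Neumann map is the symmetric form
$$
\langle\Lambda_\sigma f,g\rangle=\int\sigma\nabla u_f\cdot\nabla u_g .
$$
Apart from textbook facts, we quote only the classical solution of the linear Calderón problem. It is used in [5] in exactly the same way.

**Nachman's theorem** ([12] for $n\ge3$, [13] for $n=2$). *On a bounded domain with smooth boundary, a strictly positive $\sigma\in C^\infty(\overline\Omega)$ can be reconstructed from $\Lambda_\sigma$.*

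### Previous work

To my knowledge, the proof in [5] is the only existing proof for general $\sigma$ and $a$. Later papers treat related problems.

- Kumar, Sarkar and Vashisth [11] study boundary determination for (2).
- Cârstea and Zimmermann [7] reconstruct the coefficient of the double phase equation for $n\ge2$. For (2), this covers $\sigma=1$ and $0\le a\in C^{1,\alpha}(\overline\Omega)$.
- For the equation without the linear term, uniqueness of a smooth weight is proved by Cârstea and Feizmohammadi [3] for $n=2$. For $n\geq 3$ it is proved in a preprint of Qiu, Xu, Zhao and Zhou [14], who also credit an independent preprint of Colbrook. These results do not cover bounded measurable weights.

### What is new

The proof in [5] (we refer to the arXiv version) has four stages. Each is removed or shortened here.

1. For $p>2$, [5] constructs strong $W^{2,r}$ solutions by a nonlinear fixed point argument, which differentiates $a$ and needs an appendix of matrix inequalities. We use no regularity theory for (2).
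2. In [5], solutions are expanded separately for $p>2$ and $p<2$. We use one energy inequality for both. Our formulas for $\Lambda_\sigma$ and $p$ do not require knowing which case holds.
3. In [5], two complex derivatives of the data are combined at a fixed solution $u_1$, which is assumed to have no critical points. We take one real derivative, at a solution that we construct.
4. Following [6], the paper [5] inserts two exponential solutions for which the leading terms of the gradient product cancel. Computing the lower order terms gives a Schrödinger equation on $\mathbb R^n$ for $a|\nabla u_1|^{p-2}$, which must then be inverted. We need neither lower order terms nor an auxiliary equation for $a$.

The new idea is in the last stage. We let the solution at which we differentiate grow exponentially as well, so that its weight $|\nabla u|^{p-2}$ cancels the growth of the other two solutions. All three can then be built from the same null vector, and the leading term survives. Only two orthogonal directions are needed, which is why $n=2$ is included.

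Several ingredients are known. Linearization in the boundary data goes back to Isakov [10], and the functional $N$ below is the one used in [5]. Variational limits of rescaled solutions appear in [8]. Pairing a null vector with its conjugate is Calderón's idea [2], and products of more than two exponential solutions are used, for example, in [4]. Real parts of exponential solutions are used to avoid critical points in hybrid imaging [1].

## 2. Recovery of $\sigma$ and $p$

For $s>0$, define $R_s(f,g)$ by
$$
\langle\Lambda(sf),g\rangle=s\,\langle\Lambda_\sigma f,g\rangle+s^{p-1}R_s(f,g). \tag{4}
$$

**Lemma 1.**

(a) *As $s^{p-2}\to0$, we have $R_s(f,g)\to\int aA(\nabla u_f)\cdot\nabla u_g$.*

(b) *If $f$ is not constant, there are $c,C>0$ such that $c\le R_s(f,f)\le C$ for all $s>0$.*

*Proof.* Put $v_s=U_{sf}/s$ and $\varepsilon=s^{p-2}$. Since $v_s-u_f$ has zero trace,
$$
\int\sigma\nabla v_s\cdot\nabla u_g=\langle\Lambda_\sigma f,g\rangle,\qquad
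\int\sigma|\nabla v_s|^2=\langle\Lambda_\sigma f,f\rangle+\int\sigma|\nabla(v_s-u_f)|^2. \tag{5}
$$
Taking $w=u_g$ in (3) and using the first identity, we get
$$
R_s(f,g)=\int aA(\nabla v_s)\cdot\nabla u_g. \tag{6}
$$
By the second identity, the inequality $E(sv_s)\le E(su_f)$, divided by $s^2$, reads
$$
\frac12\int\sigma|\nabla(v_s-u_f)|^2+\frac\varepsilon p\int a|\nabla v_s|^p\le\frac\varepsilon p\int a|\nabla u_f|^p. \tag{7}
$$
Thus $\nabla v_s$ is bounded in $L^p$, and $A(\nabla v_s)$ is bounded in $L^{p/(p-1)}$, uniformly in $s>0$. With (6), this gives the upper bound in (b).

Inequality (7) also shows that $\nabla v_s\to\nabla u_f$ in $L^2$ as $\varepsilon\to0$. Since $A$ is continuous, $A(\nabla v_s)\to A(\nabla u_f)$ in measure. The bound in $L^{p/(p-1)}$ gives uniform integrability, so the convergence holds in $L^1$ by Vitali's theorem. As $a\nabla u_g$ is bounded, (6) gives (a).

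Finally, taking $w=v_s$ in (3) and using (5), we get
$$
R_s(f,f)=\frac1\varepsilon\int\sigma|\nabla(v_s-u_f)|^2+\int a|\nabla v_s|^p\ge m\|\nabla v_s\|_{L^p}^p .
$$
The trace and Poincaré inequalities give $\|\nabla v_s\|_{L^p}\ge c'\min_{\kappa\in\mathbb R}\|f-\kappa\|_{L^p(\partial\Omega)}$, with $c'>0$ independent of $s$. The minimum is positive when $f$ is not constant. ∎

The function $h_f(s)=s^{-1}\langle\Lambda(sf),f\rangle$ is known from the data. By (4),
$$
h_f(s)=\langle\Lambda_\sigma f,f\rangle+s^{p-2}R_s(f,f).
$$
Since $p\ne2$, we have $\inf_{s>0}s^{p-2}=0$. So for nonconstant $f$, Lemma 1(b) gives
$$
\langle\Lambda_\sigma f,f\rangle=\inf_{s>0}h_f(s) \tag{8}
$$
and
$$
p=2+\lim_{s\to\infty}\frac{\log\big(h_f(s)-\inf h_f\big)}{\log s}. \tag{9}
$$
For constant $f$, both sides of (8) vanish. Polarizing (8) gives $\Lambda_\sigma$, and Nachman's theorem gives $\sigma$.

We now know $p$ and $\sigma$, and hence the space $\mathcal H$. By (4) and Lemma 1(a), we also know
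$$
N(u,w):=\int aA(\nabla u)\cdot\nabla w=\lim_{s^{p-2}\to0}R_s\big(u|_{\partial\Omega},w|_{\partial\Omega}\big),\qquad u,w\in\mathcal H. \tag{10}
$$
It remains to recover $a$ from $N$.

## 3. Exponential solutions

Let $e_1,\dots,e_n$ be any orthonormal basis of $\mathbb R^n$, with coordinates $x_j=e_j\cdot x$. Put $\theta=e_1+ie_2$, so that $\theta\cdot\theta=0$ and $\theta\cdot\bar\theta=2$.

The following solutions are those of Sylvester and Uhlmann [15]. For completeness we construct them, using Hähner's method [9].

**Lemma 2.** *For real $t$ with $|t|$ large, one can construct from $\sigma$ a function $\psi_t\in\mathcal H+i\mathcal H$ such that, uniformly on $\overline\Omega$,*
$$
\nabla\psi_t=\sigma^{-1/2}e^{t(x_1+ix_2)}\big(\theta+O(1/|t|)\big).
$$

*Proof.* Take a cube $Q=(-L,L)^n$ containing $\overline\Omega$. Extend $\sigma$ to a smooth positive function equal to $1$ outside a compact subset of $Q$. Put $q=\sigma^{-1/2}\Delta\sigma^{1/2}\in C_c^\infty(Q)$, so that $\nabla\cdot(\sigma\nabla(\sigma^{-1/2}\phi))=\sigma^{1/2}(\Delta-q)\phi$. Then
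$$
\psi_t=t^{-1}\sigma^{-1/2}e^{t\theta\cdot x}(1+r)
$$
solves $\nabla\cdot(\sigma\nabla\psi_t)=0$ in $Q$, provided that
$$
(\Delta+2t\,\theta\cdot\nabla)r=q+qr. \tag{11}
$$

Let $\Gamma=\frac\pi L(\mathbb Z^n+\frac12e_1)$, and let $\mathcal B$ be the Banach space of functions on $Q$ of the form
$$
r=\sum_{k\in\Gamma}c_ke^{ik\cdot x},\qquad \|r\|=\sum_{k\in\Gamma}(1+|k|)|c_k|<\infty .
$$
This norm dominates the $C^1$ norm. Both $q$ and $e^{-i\pi x_1/(2L)}q$ lie in $C_c^\infty(Q)$, so their ordinary Fourier coefficients decay rapidly. Hence $q\in\mathcal B$. Since $1+|k+l|\le(1+|k|)(1+|l|)$, multiplication by $q$ is also bounded on $\mathcal B$.

The operator $\Delta+2t\,\theta\cdot\nabla$ multiplies $e^{ik\cdot x}$ by $-|k|^2-2tk_2+2itk_1$. For $k\in\Gamma$, this number has modulus at least $2|tk_1|\ge\pi|t|/L$. Dividing the coefficients by it defines a distributional right inverse $G_t:\mathcal B\to\mathcal B$ of norm at most $L/(\pi|t|)$.

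For large $|t|$, the affine map $r\mapsto G_t(q+qr)$ is therefore a contraction, and its fixed point satisfies $\|r\|=O(1/|t|)$. The fixed point solves (11), so it is smooth in $Q$ by interior elliptic regularity. Finally,
$$
\nabla\psi_t=\sigma^{-1/2}e^{t\theta\cdot x}\Big[(1+r)\theta+t^{-1}\big(\nabla r-\tfrac12(1+r)\nabla\log\sigma\big)\Big],
$$
which has the required form. ∎

## 4. Recovery of $a$

The map $A$ is smooth on $\mathbb R^n\setminus\{0\}$. Its derivative is positively homogeneous of degree $p-2$, and
$$
DA(X)Y\cdot Z=|X|^{p-2}\,Y\cdot Z+(p-2)|X|^{p-4}(X\cdot Y)(X\cdot Z). \tag{12}
$$
Let $u,v,w\in\mathcal H$, with $\nabla u$ nowhere zero on $\overline\Omega$. For small real $\delta$, the values of $\nabla u+\delta\nabla v$ stay in a compact subset of $\mathbb R^n\setminus\{0\}$. We may therefore differentiate (10) under the integral sign, and so we know
$$
T_u(v,w):=\frac{d}{d\delta}\Big|_{\delta=0}N(u+\delta v,w)=\int a\,DA(\nabla u)\nabla v\cdot\nabla w. \tag{13}
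$$
Extend $T_u$ complex bilinearly to $v,w\in\mathcal H+i\mathcal H$. This requires no further data, and the integral formula in (13) remains valid.

Fix $\xi\in\mathbb R^n$ and put $\rho=|\xi|/2$. Choose the basis in Section 3 so that $\xi=2\rho e_2$. For large $t>0$, set
$$
u^t=\operatorname{Re}\psi_{2t},\qquad v^t=\psi_{(2-p)t-\rho},\qquad w^t=\overline{\psi_{(2-p)t+\rho}} .
$$
Since $p\neq2$, all three indices have absolute value comparable to $t$, so Lemma 2 applies.

**Lemma 3.** *For large $t$, the function $u^t$ has no critical point in $\overline\Omega$, and*
$$
\boxed{\ \int a\,\sigma^{-p/2}e^{-i\xi\cdot x}\,dx=\frac1p\lim_{t\to\infty}T_{u^t}(v^t,w^t).\ } \tag{14}
$$

*Proof.* Put $\omega=\operatorname{Re}(e^{2itx_2}\theta)=\cos(2tx_2)\,e_1-\sin(2tx_2)\,e_2$. By Lemma 2, uniformly on $\overline\Omega$,
$$
\begin{aligned}
\nabla u^t&=\sigma^{-1/2}\,e^{2tx_1}\,\big(\omega+O(1/t)\big),\\
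\nabla v^t&=\sigma^{-1/2}\,e^{((2-p)t-\rho)(x_1+ix_2)}\,\big(\theta+O(1/t)\big),\\
\nabla w^t&=\sigma^{-1/2}\,e^{((2-p)t+\rho)(x_1-ix_2)}\,\big(\bar\theta+O(1/t)\big).
\end{aligned}
$$
As $|\omega|=1$, the first gradient has no zeros for large $t$.

By homogeneity, the scalar factors come out of $DA(\nabla u^t)\nabla v^t\cdot\nabla w^t$, the first one raised to the power $p-2$. Their product is
$$
\big(\sigma^{-1/2}e^{2tx_1}\big)^{p-2}\;\sigma^{-1}e^{2(2-p)tx_1-2i\rho x_2}=\sigma^{-p/2}e^{-i\xi\cdot x}.
$$
Since $DA$ is Lipschitz near the unit sphere, the remaining factor is $DA(\omega)\theta\cdot\bar\theta+O(1/t)$, uniformly in $x$. We have $\omega\cdot\theta=e^{-2itx_2}$, so (12) gives
$$
DA(\omega)\theta\cdot\bar\theta=2+(p-2)|\omega\cdot\theta|^2=p .
$$
Hence, uniformly on $\overline\Omega$,
$$
DA(\nabla u^t)\nabla v^t\cdot\nabla w^t=p\,\sigma^{-p/2}e^{-i\xi\cdot x}+O(1/t).
$$
Multiplying by $a$ and integrating proves (14). ∎

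The right side of (14) is known for every $\xi$. The left side is the Fourier transform of $a\sigma^{-p/2}$, extended by zero to a function in $L^1(\mathbb R^n)\cap L^2(\mathbb R^n)$. Fourier inversion in $L^2$, followed by multiplication by the known function $\sigma^{p/2}$, gives $a$ almost everywhere. Together with Section 2, this proves the Theorem. ∎
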